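\documentclass[a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\begin{document}
\title{{\bf Infinitely many K\"{a}hler deformation types \\ on one symplectic manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We construct a closed symplectic manifold with infinitely many compatible complex structures, no two of which are deformation equivalent through K\"{a}hler manifolds. Thus Matsusaka's finiteness theorem has no analogue for irrational K\"{a}hler classes, even if the symplectic form is fixed. We also show that finiteness of polarized deformation types already fails for non-uniruled projective threefolds.
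\end{abstract}
\tableofcontents

\section{Introduction}
Let $(M,\omega)$ be a closed symplectic manifold. A {\bf K\"{a}hler structure} on $(M,\omega)$ is an integrable complex structure for which $\omega$ is a K\"{a}hler form. We compare such structures in the following two ways.

\begin{definition}\label{def}
A {\bf K\"{a}hler family} is a proper holomorphic submersion ${\cal X}\rightarrow\Delta$ onto a disk, all of whose fibers are K\"{a}hler.
\begin{enumerate}
\item Two compact K\"{a}hler manifolds are {\bf deformation equivalent} if they are joined by a finite chain of K\"{a}hler families.
\item Two pairs $(X,\alpha)$, $(X',\alpha')$, where $\alpha,\alpha'$ are K\"{a}hler classes, are {\bf polarized deformation equivalent} if they are joined by such a chain along which the parallel transport of $\alpha$ stays K\"{a}hler and ends at $\alpha'$. $\square$
\end{enumerate}
\end{definition}
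Arbitrary connected bases give the same relations, since any two points of a connected complex space are joined by a chain of disks.

Suppose that $[\omega]$ is a multiple of a rational class. Then every K\"{a}hler structure on $(M,\omega)$ carries an ample line bundle whose Hilbert polynomial depends only on $(M,\omega)$. By Matsusaka's theorem (\cite{m}), these structures fall into finitely many polarized deformation types. For general K\"{a}hler classes, Fujiki constructed the moduli space of non-uniruled polarized manifolds (\cite{f}), and Fujiki and Schumacher constructed that of the K\"{a}hler structures on a fixed symplectic manifold (\cite{f-s}). The counterpart of Matsusaka's theorem in this theory is the following problem, which to my knowledge has remained open.

\begin{problem}\label{prob}
Do the K\"{a}hler structures on a closed symplectic manifold fall into finitely many deformation types, polarized or not? $\square$
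\end{problem}
In this article we answer both versions in the negative.

\subsection{Deformation types}
\begin{theorem}\label{main}
For every $n\geqq 12$ there is a closed symplectic manifold of real dimension $2n$ with infinitely many K\"{a}hler structures, no two of which are deformation equivalent. $\square$
\end{theorem}

Catanese showed that symplectomorphic surfaces of general type need not be deformation equivalent (\cite{c}). His symplectic classes are integral, so only finitely many types occur on each manifold. Infinitely many types were known on a fixed {\em smooth} manifold, for example with unbounded Chern numbers (\cite{s-t}). Chern numbers cannot distinguish the structures in Theorem \ref{main}, since they are symplectic invariants.

The proof has two parts. First, an irrational symplectic $4$-torus has holomorphic maps onto a fixed elliptic curve which do not increase distances and have arbitrarily divisible fiber class, provided that we let its complex structure vary. We pull back one topologically trivial family of $\mathbb{P}^{1}$-bundles by these maps and obtain symplectomorphic K\"{a}hler manifolds. Second, we show that the divisibility survives every K\"{a}hler deformation. For this we use two ideas of Voisin: blowing up subtori forces a Hodge structure to have an endomorphism (\cite{v2}), and reflexive sheaves on a torus without Hodge classes are flat (\cite{v1}).

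\subsection{Polarized deformation types}
The manifolds in Theorem \ref{main} are uniruled and not projective. For the polarized problem we have examples with neither feature.

\begin{theorem}\label{three}
There is a blow-up $X$ of an abelian threefold along a smooth curve, with K\"{a}hler forms $\omega_{0},\omega_{1},\ldots$, such that
\begin{enumerate}
\item the manifolds $(X,\omega_{j})$ are all symplectomorphic,
\item the pairs $(X,[\omega_{j}])$ represent infinitely many polarized deformation types. $\square$
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a closed symplectic $6$-manifold whose K\"{a}hler structures meet infinitely many connected components of Fujiki's moduli space. $\square$
\end{corollary}

\begin{remark}
I do not know whether Theorem \ref{main} holds with non-uniruled manifolds. The proof says nothing about deformations which pass through non-K\"{a}hler manifolds. $\square$
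\end{remark}

A chain of families identifies the cohomology rings of its ends, preserving Chern classes, and Hodge numbers are constant along it. We use these identifications without further notice. Moser's theorem means the statement that the ends of a path of cohomologous symplectic forms differ by a diffeomorphism isotopic to the identity. Projective bundles are normalized so that ${\cal O}(1)$ on $\mathbb{P}(V)$ has direct image $V$.

\section{Proof of Theorem \ref{main}}
\subsection{A torus without Hodge classes of low degree}
Let $f\in\mathbb{Z}[x]$ be monic of degree $6$, with no real root and with Galois group $S_{6}$, for example $x^{6}+x+1$. Let $\Lambda=\mathbb{Z}[x]/(f)$ and let $\phi$ be multiplication by $x$. We consider the real tori
\[
A_{0}:=\Lambda_{\mathbb{R}}/\Lambda ,\qquad A:=A_{0}\times A_{0}\times A_{0}.
\]
A complex structure on $A$ is called {\bf admissible} if it is the cube of a linear complex structure on $A_{0}$ commuting with $\phi$. There are exactly eight of them, since $\Lambda_{\mathbb{R}}\simeq\mathbb{C}^{3}$ as an algebra. From now on $A$ has an admissible structure.

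\begin{lemma}\label{hodge}
$A$ has no nonzero Hodge class of degree $2$ or $4$. In particular $A$ has no subvariety of codimension $1$ or $2$, and ${\rm Pic}(A)={\rm Pic}^{0}(A)$. $\square$
\end{lemma}
{\bf Proof}. Let $K=\mathbb{Q}[\phi]$. The group $K^{\times}$ acts on $H^{*}(A,\mathbb{Q})$ preserving the Hodge structure. We have $H^{1}(A,\bar{\mathbb{Q}})=\oplus_{\rho}U_{\rho}$, where $\rho$ runs over the six embeddings of $K$, and $H^{1,0}$ is spanned by the $U_{\rho}$ with $\rho$ in a set $\Sigma$ of three embeddings. Hence $H^{2k}(A,\bar{\mathbb{Q}})$ is a sum of eigenspaces for the distinct characters $\prod\rho^{m_{\rho}}$ with $\sum m_{\rho}=2k$.

The Hodge classes form a rational $K^{\times}$-stable subspace. So the set of exponents $(m_{\rho})$ occurring in it is stable under $S_{6}$, and each of them satisfies $\sum_{\rho\in\Sigma}m_{\rho}=k$. It follows that any three of the $m_{\rho}$ have sum $k$. Then all $m_{\rho}$ are equal and $3$ divides $k$. $\square$

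\begin{lemma}\label{refl}{\em (cf. \cite{v1})}
Every reflexive sheaf ${\cal F}$ of rank $2$ on $A$ is an extension of a line bundle by a line bundle. $\square$
\end{lemma}
{\bf Proof}. By Lemma \ref{hodge}, $c_{1}({\cal F})$ and $c_{2}({\cal F})$ vanish. A stable reflexive sheaf with $c_{1}=c_{2}=0$ on a compact K\"{a}hler manifold is the flat bundle of an irreducible unitary representation (\cite[Corollary 3]{b-s}). Since $\pi_{1}(A)$ is abelian, ${\cal F}$ is not stable. A saturated subsheaf of rank one gives
\[
0\rightarrow P_{1}\rightarrow{\cal F}\rightarrow P_{2}\otimes{\cal I}_{W}\rightarrow 0,
\]
where $P_{1},P_{2}$ are line bundles and ${\rm codim}\,W\geqq 3$ by Lemma \ref{hodge}. Then ${\cal E}xt^{1}({\cal I}_{W},{\cal O})=0$, and the sequence splits locally. Hence ${\cal I}_{W}$ is reflexive and $W$ is empty. $\square$

\subsection{Construction of $X_{j}$}\label{constr}
Fix a basis of $\Lambda$ and let $\tau$ be half of its first vector. The maps
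\begin{eqnarray*}
g_{1}(a_{1},a_{2},a_{3})&=&(a_{1}+\tau,\,-a_{2},\,-a_{3}),\\
g_{2}(a_{1},a_{2},a_{3})&=&(-a_{1},\,a_{2}+\tau,\,-a_{3}+\tau)
\end{eqnarray*}
generate a group $G\simeq(\mathbb{Z}/2)^{2}$ acting freely on $A$, as in Igusa's classical example. Each $g\neq 1$ has linear part $-1$ on exactly two factors. The three factors correspond to the three nontrivial characters of $G$.

The group $\pi_{1}(A/G)$ consists of affine maps of $\Lambda_{\mathbb{R}}^{3}$ whose linear parts are signs and whose translation parts $(b_{1},b_{2},b_{3})$ lie in $(\Lambda+\mathbb{Z}\tau)^{3}$. If $\ell$ is the second coordinate on $\Lambda_{\mathbb{R}}$, then $(-1)^{\ell(b_{1})+\ell(b_{2})+\ell(b_{3})}$ is a character. Let $P$ be the associated flat line bundle of order $2$ on $A/G$. Its pullback to $A$ is holomorphically nontrivial on each of the three factors.

We consider the subtori
\[
A_{1}:=\{(a,a,a)\},\qquad A_{2}:=\{(a,\phi a,a)\}
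\]
and general translates $Z_{i}$ of $A_{i}$. The eight tori $gZ_{i}$ are disjoint. For $Z_{1}$ and $gZ_{2}$ this holds by dimension. For $Z_{i}$ and $gZ_{i}$, project to the two factors on which $g$ acts by $-1$: the images are distinct translates of one subtorus. Let $R$ be the quotient by $G$ of the blow-up of $A$ along these eight tori. It is a K\"{a}hler manifold of dimension $9$ with $b_{1}(R)=0$. We fix a K\"{a}hler form $\omega_{R}$, and write $P$ also for the pullback of $P$ to $R$.

Next let
\[
T:=\mathbb{R}^{4}/\mathbb{Z}^{4},\qquad \omega_{T}:=dx_{1}\wedge dy_{1}+\sqrt{2}\,dx_{2}\wedge dy_{2},
\]
and let $B$ be an elliptic curve with a flat K\"{a}hler form $\omega_{B}$ of area $1$. The irrationality of $\omega_{T}$ is used only in the following lemma.

\begin{lemma}\label{contract}
For every $j\geqq 1$ there are a linear K\"{a}hler structure $T_{j}$ on $(T,\omega_{T})$ and a holomorphic homomorphism $q_{j}:T_{j}\rightarrow B$ such that $q_{j}^{*}\omega_{B}\leqq\omega_{T}$ and $q_{j}^{*}[\omega_{B}]$ is $j^{2}$ times a primitive integral class. $\square$
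\end{lemma}
{\bf Proof}. Choose coprime integers $p,r$ such that $\epsilon:=p+r\sqrt{2}$ satisfies $0<\epsilon\leqq\sqrt{2}/j^{2}$. The vectors $\partial_{x_{1}}+\partial_{x_{2}}$ and $p\partial_{y_{1}}+r\partial_{y_{2}}$ span a primitive sublattice. They define a subtorus $D$ of area $\epsilon$, with tangent plane $U$. Let $U'$ be the $\omega_{T}$-orthogonal of $U$. Since $T$ has volume $\sqrt{2}$, the form $\omega_{T}|_{U'}$ gives $T/D$ the area $\sqrt{2}/\epsilon\geqq j^{2}$.

Identify $T/D$ with $B$ by an orientation preserving linear isomorphism. This defines a complex structure on $U'$. On $U$ we take any positively oriented complex structure. Then the projection to $B$, followed by multiplication by $j$, has the required properties. $\square$\vspace{3mm}

Let $L$ be a line bundle of degree $k>0$ on $B$, where $k$ is fixed in Lemma \ref{smooth}. We set
\[
V:=L\oplus(L^{-1}\otimes P)\quad\mbox{on }B\times R,
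\]
\[
X_{j}:=\mathbb{P}((q_{j}\times{\rm id})^{*}V)\longrightarrow T_{j}\times R .
\]
Then $\dim X_{j}=12$.

\subsection{Independence of the symplectic structure from $j$}
\begin{lemma}\label{smooth}
For a suitable $k>0$, $V$ is isomorphic to ${\cal O}\oplus P$ as a $C^{\infty}$ complex vector bundle. $\square$
\end{lemma}
{\bf Proof}. Let ${\cal G}$ be the group of unitary automorphisms of determinant one of ${\cal O}\oplus P$ over $R$. The bundle $V$ is obtained from ${\cal O}\oplus P$ by clutching along a small circle in $B$ with the $k$-th power of the loop $z\mapsto{\rm diag}(z,z^{-1})$. So it suffices to show that this loop has finite order in $\pi_{1}({\cal G})$.

The group ${\cal G}$ is the space of sections of a bundle with fiber $SU(2)=S^{3}$ and connected structure group. By obstruction theory, $\pi_{1}({\cal G})$ has a finite filtration by subquotients of the groups $H^{i-1}(R,\pi_{i}(S^{3}))$. These are finite for $i\neq 3$. Hence the primary obstruction $\pi_{1}({\cal G})\rightarrow H^{2}(R,\mathbb{Z})$ has finite kernel. On the double cover of $R$ which trivializes $P$, our loop becomes a single loop in $SU(2)$ and is contractible. By transfer, its primary obstruction is torsion. $\square$

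\begin{lemma}\label{sympl}
There are K\"{a}hler forms $\Omega_{j}$ on $X_{j}$ such that the manifolds $(X_{j},\Omega_{j})$ are all symplectomorphic. $\square$
\end{lemma}
{\bf Proof}. We use coupling forms (cf. \cite{g-l-s}). Identify $V$ with ${\cal O}\oplus P$ by Lemma \ref{smooth} and give it the flat hermitian metric. Let $\nabla_{s}$ $(0\leqq s\leqq 1)$ be the segment of unitary connections from the flat connection to the Chern connection of $V$. Let $\tau_{s}$ be the Chern form of the induced connection on ${\cal O}(1)$ over $\mathbb{P}(V)$.

The forms $\tau_{s}$ are closed and cohomologous. Each restricts to the Fubini--Study form on the fibers and makes the $\nabla_{s}$-horizontal spaces orthogonal to the fibers. By compactness there is $C>0$ such that
\[
|\tau_{s}(v,v')|\leqq C\,|v|\,|v'|
\]
for all $s$ and all $\nabla_{s}$-horizontal $v,v'$. Here the norms are those of the projections to $(B\times R,\omega_{B}+\omega_{R})$. We set $c:=1/(2C)$ and
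\[
\Omega_{j,s}:=\omega_{T}+\omega_{R}+c\,q_{j}^{*}\tau_{s}\quad\mbox{on }X_{j}.
\]
By Lemma \ref{contract}, $q_{j}\times{\rm id}$ does not increase lengths. So the horizontal part of $\Omega_{j,s}$ differs from $\omega_{T}+\omega_{R}$ by a form of norm at most $1/2$. Hence $\Omega_{j,s}$ is symplectic for all $j$ and $s$.

The form $\Omega_{j}:=\Omega_{j,1}$ is a positive $(1,1)$ form. On the other hand $(X_{j},\Omega_{j,0})$ is the product
\[
(T,\omega_{T})\times(\mathbb{P}({\cal O}_{R}\oplus P),\ \omega_{R}+c\,\tau_{0}),
\]
which does not depend on $j$. Moser's theorem completes the proof. $\square$

\subsection{The Albanese map of a deformation of $X_{j}$}\label{alb}
Let $X$ be deformation equivalent to some $X_{j}$. Then $\pi_{1}(X)\simeq\mathbb{Z}^{4}\times\pi_{1}(A/G)$ is a Bieberbach group. Its translation subgroup is characteristic, so it defines a canonical $G$-covering $\hat{X}\rightarrow X$. Let $a:\hat{X}\rightarrow Y$ be the Albanese map and let $N=\dim Y$.

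For $X_{j}$ we have $Y=T_{j}\times A$. Let $e_{1},\ldots,e_{8}$ be the classes of the divisors over the tori $T_{j}\times gZ_{i}$, and let $\xi=c_{1}({\cal O}(1))$. The following hold in the rational cohomology of $\hat{X}_{j}$, and therefore in that of $\hat{X}$.
\begin{enumerate}
\item[(a)] $a^{*}$ is injective, and $H^{2}=a^{*}H^{2}(Y)\oplus\bigoplus_{\nu}\mathbb{Q}e_{\nu}\oplus\mathbb{Q}\xi$.
\item[(b)] $e_{\nu}\cdot a^{*}H^{2N-2}(Y)=0$.
\item[(c)] The kernel of $e_{\nu}:H^{1}\rightarrow H^{3}$ is the annihilator of $H_{1}(T\times gZ_{i})$, for the corresponding $gZ_{i}$.
\item[(d)] $c_{1}(\hat{X})=2\xi-5\sum e_{\nu}$, and $\xi$ has degree $1$ on the fiber class.
\item[(e)] $h^{2,0}(\hat{X})=h^{2,0}(Y)$.
\end{enumerate}

\begin{lemma}\label{structure}
\begin{enumerate}
\item $\xi$ is of type $(1,1)$, and $Y=T'\times A$ for a complex torus $T'$ and an admissible structure on $A$.
\item $a$ is a $\mathbb{P}^{1}$-bundle over the complement of an analytic subset of codimension at least $2$ in $Y$. $\square$
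\end{enumerate}
\end{lemma}
{\bf Proof}. 1. We follow the method of \cite{v2}. The classes in $H^{2}$ which annihilate $a^{*}H^{2N-2}(Y)$ form a Hodge substructure. It meets $a^{*}H^{2}(Y)$ trivially, so by (e) it is of type $(1,1)$. By (b) and (d), the classes $e_{\nu}$ and $\xi$ are of type $(1,1)$.

Since $G$ acts holomorphically, its four eigenspaces in $H_{1}(Y)$ are Hodge substructures. They are $H_{1}(T)$ and the three copies of $H_{1}(A_{0})$. By (c), $H_{1}(A_{1})$ and $H_{1}(A_{2})$ are Hodge substructures as well. The first fact says that the three complex structures on $A_{0}$ agree. The second says that they commute with $\phi$.

2. By (a), $a$ is surjective. By (d), its general fiber is a connected curve of genus $0$. Let $\Gamma\subset Y$ be a prime divisor and let $\Theta$ be a prime divisor mapping onto $\Gamma$. Since $\Theta$ has degree $0$ on the general fiber, its class has no $\xi$-component. By (b),
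\[
\Theta^{2}\cdot a^{*}\kappa^{N-1}=0
\]
for a K\"{a}hler class $\kappa$ on $Y$. The preimage of a small general disk transversal to $\Gamma$ is a smooth surface fibered over the disk. The equation says that the part of the central fiber lying in $\Theta$ has self-intersection $0$. By Zariski's lemma it has the same support as the whole fiber.

Since $\Theta$ is irreducible, the components of this fiber all have the same $\xi$-degree. The total degree is $1$, so the fiber is reduced and irreducible. It has arithmetic genus $0$, so it is $\mathbb{P}^{1}$. Hence the critical values of $a$ contain no divisor. $\square$\vspace{3mm}

For a line bundle $H$ on $\hat{X}$ of degree $1$ on the general fiber of $a$, we set
\[
{\cal V}:=(a_{*}H)^{**}.
\]
This is a reflexive sheaf of rank $2$ on $Y$. By Lemma \ref{structure}, another choice $H'$ tensors ${\cal V}$ with the line bundle $(a_{*}(H'\otimes H^{-1}))^{**}$.

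\begin{definition}
If ${\cal V}={\cal L}_{1}\oplus{\cal L}_{2}$ for line bundles ${\cal L}_{1},{\cal L}_{2}$, we denote by $d(X)$ the divisibility of $c_{1}({\cal L}_{1})-c_{1}({\cal L}_{2})$ in $H^{2}(Y,\mathbb{Z})$. $\square$
\end{definition}
By the Krull--Schmidt theorem, $d(X)$ depends only on the complex manifold $X$. For $X_{j}$ we may take ${\cal V}=q_{j}^{*}L\oplus(q_{j}^{*}L^{-1}\otimes P)$. Hence by Lemma \ref{contract},
\begin{equation}\label{value}
d(X_{j})=2kj^{2}.
\end{equation}

\subsection{A splitting lemma}
The group $G$ acts on ${\rm Pic}(A)={\rm Pic}^{0}(A)$ through its linear parts. Its fixed points are the $2$-torsion points.

\begin{lemma}\label{split}
Let $S$ be a connected complex manifold and let ${\cal W}$ be a reflexive sheaf of rank $2$ on $S\times A$. Suppose that for general $x\in S$ the restriction ${\cal W}_{x}$ to $\{x\}\times A$ has the following properties.
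\begin{enumerate}
\item It is isomorphic to its pullback by some affine map with linear part $g$, for each $g\in G$.
\item Its determinant is nontrivial on each factor of $A$.
\end{enumerate}
Then ${\cal W}$ is a direct sum of two line bundles. $\square$
\end{lemma}
{\bf Proof}. For general $x$ the sheaf ${\cal W}_{x}$ is reflexive. By Lemma \ref{refl} it is an extension of line bundles $P_{1},P_{2}$. A nonzero map between line bundles on $A$ is an isomorphism, since $A$ has no divisors. So the unordered pair $\{P_{1},P_{2}\}$ is determined by ${\cal W}_{x}$ and is preserved by $G$.

If $g^{*}P_{1}\simeq P_{2}$ for some $g\neq 1$, then $P_{1}\otimes P_{2}$ is trivial on the factors where $g$ acts by $-1$. This is excluded. Hence $P_{1},P_{2}$ are distinct $2$-torsion points. In particular $H^{1}(A,P_{1}\otimes P_{2}^{-1})=0$ and ${\cal W}_{x}=P_{1}\oplus P_{2}$. There are finitely many such pairs, so by semicontinuity one pair serves for general $x$.

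Let $p:S\times A\rightarrow S$ be the projection and let $M_{i}:=p_{*}({\cal W}\otimes P_{i}^{-1})$. This sheaf is torsion free of rank one, and its sections extend across subsets of codimension $2$. So it is reflexive, and hence a line bundle. We have natural maps
\[
u_{i}:M_{i}\boxtimes P_{i}\longrightarrow{\cal W},
\]
and $u=u_{1}\oplus u_{2}$ is an isomorphism over general $x$. Therefore every component of the divisor of $\det u$ has the form $\Gamma\times A$.

Suppose that there is such a component. Neither $u_{i}$ vanishes along it, for otherwise we could divide a local generator of $M_{i}$ by an equation of $\Gamma$. Take a general $x\in\Gamma$. The $u_{i}$ give nonzero maps from $P_{1}$ and $P_{2}$ to ${\cal W}_{x}/{\rm torsion}$, and their images generate a subsheaf of rank one. Its double dual is a line bundle isomorphic to both $P_{1}$ and $P_{2}$, which is a contradiction. Hence $u$ is an isomorphism in codimension one. Since both sides are reflexive, it is an isomorphism. $\square$

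\subsection{Completion of the proof of Theorem \ref{main}}
Let $X$ be as in Section \ref{alb}. The class $\xi$ comes from an integral class on $X$, which is of type $(1,1)$ by Lemma \ref{structure}. From now on we take for $H$ the pullback of a line bundle on $X$ with this class. Since $b_{1}(R)=0$, the Albanese torus of $X$ is $T'$. Two such choices of $H$ therefore differ by a line bundle from $T'$, and the following condition does not depend on the choice:
\begin{center}
$(*)$\quad the restriction of $\det{\cal V}$ to $\{x\}\times A$ is nontrivial on each factor.
\end{center}
It holds for $X_{j}$. We shall show that along any chain starting at $X_{j}$, the condition $(*)$ persists, ${\cal V}$ splits and $d$ is constant.

Let ${\cal X}\rightarrow\Delta$ be a family in the chain and let $\hat{\cal X}$ be its $G$-covering. It suffices to work over a small disk around an arbitrary point, so we may assume that $\hat{\cal X}\rightarrow\Delta$ has a section. There are finitely many admissible structures. Hence by Lemma \ref{structure} the relative Albanese map has the form
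\[
a:\hat{\cal X}\longrightarrow{\cal T}\times A,
\]
where ${\cal T}\rightarrow\Delta$ is the relative Albanese torus of ${\cal X}$. This map is equivariant for an action of $G$ which is trivial on ${\cal T}$ and affine on each $\{x\}\times A$, with the given linear parts.

The class $\xi$ is of type $(1,1)$ on every fiber and $h^{0,2}$ is constant. So the image of $\xi$ in $H^{2}({\cal X},{\cal O})$ vanishes, and $\xi$ is the class of a line bundle on ${\cal X}$. Let ${\cal H}$ be its pullback to $\hat{\cal X}$. Then ${\cal W}:=(a_{*}{\cal H})^{**}$ is a $G$-equivariant reflexive sheaf of rank $2$.

Where $a$ is a $\mathbb{P}^{1}$-bundle, $a_{*}{\cal H}$ commutes with base change. By Lemma \ref{structure}, for {\em every} $t\in\Delta$ the restriction of ${\cal W}$ to $Y_{t}={\cal T}_{t}\times A$ agrees with the sheaf ${\cal V}_{t}$ of $X_{t}$ outside codimension $2$. In particular $\det{\cal W}$ restricts to $\det{\cal V}_{t}$.

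The restriction of $\det{\cal W}$ to $\{x\}\times A$ is $G$-invariant. So it is $2$-torsion and independent of $x\in{\cal T}$. Thus $(*)$ holds for all fibers if it holds for one. In that case Lemma \ref{split} gives ${\cal W}={\cal L}_{1}\oplus{\cal L}_{2}$. Then
\[
{\cal V}_{t}={\cal L}_{1}|_{Y_{t}}\oplus{\cal L}_{2}|_{Y_{t}}
\]
for every $t$, since both sides are reflexive. Hence $d(X_{t})$ is defined and constant.

By (\ref{value}), no two of the $X_{j}$ are deformation equivalent. Together with Lemma \ref{sympl}, this proves the theorem for $n=12$. For $n>12$ we replace $T_{j}$ by its product with a fixed flat K\"{a}hler torus of dimension $n-12$, and the proof is unchanged. $\square$

\section{Proof of Theorem \ref{three}}
The notation of this section is independent of the previous one. We construct a symplectomorphism which rotates a plane of $(1,1)$-classes by an irrational angle. We then show that the holomorphic monodromy cannot imitate this rotation.

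\subsection{Construction of $X$}
Let $D$ be an elliptic curve and let $J$ be the Jacobian of a smooth curve $C$ of genus $2$. On $Y=D\times J$, let $d$ and $\theta$ be the constant forms representing the principal polarizations of the two factors. We set $\beta:=d+\theta$.

\begin{lemma}\label{gamma}
For suitable $D$ and $C$, there are a linear automorphism $\gamma$ of the real torus $Y$ and holomorphic $1$-forms $u,w$ such that
\[
\gamma^{*}\beta=\beta,\qquad\gamma^{*}u=\lambda u,\qquad\gamma^{*}w=w,\qquad u|_{D}=w|_{D}\neq 0,
\]
where $|\lambda|=1$ and $\lambda$ is not a root of unity. $\square$
\end{lemma}
{\bf Proof}. Consider
\[
\sigma=\begin{pmatrix}F&-1\\ 1&0\end{pmatrix}\in Sp_{4}(\mathbb{Z}),\qquad F=\begin{pmatrix}2&1\\ 1&0\end{pmatrix}.
\]
Its eigenvalues satisfy $\lambda+\lambda^{-1}=1\pm\sqrt{2}$. The minus sign gives an eigenvalue $\lambda$ on the unit circle. It is not a root of unity, because it has a conjugate off the circle. Let $u_{0}$ be an eigenvector. It pairs nontrivially with $\bar{u}_{0}$, and after exchanging the two we may assume that it is positive for the associated hermitian form.

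Let $Q$ be the symplectic form on $H^{1}(Y)=H^{1}(D)\oplus H^{1}(J)$ defined by $\beta$. Start with any $D$ and $C$, and take orthonormal bases $v_{0}$ of $H^{1,0}(D)$ and $v_{1},v_{2}$ of $H^{1,0}(J)$. The forms $u_{*}=v_{0}+v_{1}$ and $w_{*}=v_{0}-v_{1}+v_{2}$ are orthogonal. After scaling $u_{0}$, there is a symplectic isomorphism $\mathbb{R}^{4}\oplus\mathbb{R}^{2}\rightarrow H^{1}(Y,\mathbb{R})$ which sends $u_{0}$ to $u_{*}$ and $\mathbb{C}^{2}$ to $\langle w_{*},\bar{w}_{*}\rangle$.

Let $h$ be a rational symplectic isomorphism close to it, and set $u=h(u_{0})$. The projection of $h(\mathbb{C}^{2})$ to $H^{1}(D,\mathbb{C})$ is bijective. So there is $w\in h(\mathbb{C}^{2})$, close to $w_{*}$, whose $D$-component $w_{D}$ equals $u_{D}$. The $J$-components satisfy $Q(u_{J},w_{J})=Q(u,w)=0$. Hence $\langle u_{D}\rangle$ and $\langle u_{J},w_{J}\rangle$ define principally polarized complex structures on $D$ and $J$ close to the original ones. We adopt these structures. The theta divisor of $J$ is still smooth.

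Finally, the map $h(\sigma\oplus 1)h^{-1}$ preserves a lattice in $H^{1}(Y,\mathbb{Q})$. Some power of it preserves $H^{1}(Y,\mathbb{Z})$ and defines $\gamma$. $\square$\vspace{3mm}

We may replace $\gamma$ by any positive power. Let $Z\subset D\times C$ be a smooth curve cut out by a very ample divisor of class $6d+3\theta$. Its class in $Y$ is
\[
\theta\,(6d+3\theta)=3\beta^{2}.
\]
Let $\pi:X\rightarrow Y$ be the blow-up along $Z$ and let $e$ be the class of the exceptional divisor. We omit $\pi^{*}$ for cohomology classes.

\subsection{Lifting $\gamma$ to $X$}
\begin{lemma}\label{isotopy}
After replacing $\gamma$ by a power, there is a symplectomorphism $\varphi$ of $(Y,\beta)$, isotopic to $\gamma$, with $\varphi(Z)=Z$. $\square$
\end{lemma}
{\bf Proof}. Let $i:Z\rightarrow Y$ be the inclusion. The intersection form of $Z$ pulls back to a positive multiple of $Q$. So $H^{1}(Y,\mathbb{Q})$ is a nondegenerate subspace of $H^{1}(Z,\mathbb{Q})$. Extend $\gamma^{*}$ by the identity on the orthogonal complement. After taking a power, we obtain an element of $Sp(H^{1}(Z,\mathbb{Z}))$. It is induced by a diffeomorphism $\psi$ of $Z$, which we may take to preserve $i^{*}\beta$. Since $Y$ is a torus, the isosymplectic embeddings $\gamma\circ i$ and $i\circ\psi$ are homotopic.

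Isosymplectic immersions of real codimension at least $4$ satisfy the parametric $h$-principle (\cite[3.4.2]{g}). That is, two of them are joined through such immersions if they are joined by a homotopy which is covered by symplectic injections of tangent bundles, equal to the differentials at both ends. The space of symplectic injections $\mathbb{R}^{2}\rightarrow\mathbb{R}^{6}$ has the homotopy type of $S^{5}$, and $Z\times[0,1]$ has dimension $3$. So the covering exists.

A generic path of immersions of a surface in a $6$-manifold has no double points, and being symplectic is an open condition. Hence $\gamma(Z)$ and $Z$ are joined by a path of symplectic submanifolds. Such a path is induced by an ambient symplectic isotopy (\cite[Proposition 4]{a}). $\square$\vspace{3mm}

The next lemma is an instance of the uniqueness of small symplectic blow-ups (cf. \cite{mc}). We include a proof because we need a K\"{a}hler form.

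\begin{lemma}\label{lift}
For small $\delta>0$ there are a K\"{a}hler form $\Omega$ on $X$ of class $\beta-\delta e$ and a diffeomorphism $\Phi$ of $X$ such that $\Phi^{*}\Omega=\Omega$ and $\pi\circ\Phi$ is homotopic to $\gamma\circ\pi$. $\square$
\end{lemma}
{\bf Proof}. Let $I_{0}$ be the complex structure of $Y$ and let $I_{1}=\varphi^{*}I_{0}$. We first join them near $Z$ by integrable structures $I_{s}$ for which $Z$ is complex and which are compatible with $\beta$ along $Z$.

Identify a neighbourhood of $Z$ with a neighbourhood of the zero section in the $\beta$-orthogonal bundle $N$ of $TZ$, by a map whose derivative along $Z$ is the identity. Let $m_{r}$ be multiplication by $r$ on $N$. For $l=0,1$, the structures $m_{r}^{*}I_{l}$ agree with $I_{l}$ along $Z$ and extend smoothly to $r=0$, where they give the holomorphic normal bundle. The two limits are joined by a path of complex structures on $Z$, compatible complex structures on the fibers of $N$, and $\bar{\partial}$-operators on $N$. This path is integrable because $Z$ is a curve. Thus we obtain $I_{s}$, and $\beta$ tames all $I_{s}$ on a neighbourhood $U$ of $Z$.

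The blow-ups $\pi_{s}:X_{s}\rightarrow Y$ of $Z$ with respect to $I_{s}$ form a smooth fiber bundle over $[0,1]$. Let $E_{s}$ be the exceptional divisors. Choose Chern forms $\rho_{s}$ of ${\cal O}(-E_{s})$ which depend smoothly on $s$, are supported over $U$, and are positive on the fibers of $E_{s}\rightarrow Z$. For small $\delta$ the forms $\pi_{s}^{*}\beta+\delta\rho_{s}$ tame the complex structures over $U$ and equal $\beta$ elsewhere. So they are symplectic, their class is constant, and they are K\"{a}hler for $s=0,1$.

The map $\varphi$ lifts to a biholomorphism $X_{1}\rightarrow X_{0}=X$, and two cohomologous K\"{a}hler forms on $X$ are joined by a segment of K\"{a}hler forms. Applying Moser's theorem twice, we obtain $\Phi$. $\square$\vspace{3mm}

For $|\zeta|=1$ we define the real $(1,1)$ form
\[
\eta_{\zeta}:={\rm Re}\,(\sqrt{-1}\,\zeta\,u\wedge\bar{w}),
\]
so that $\gamma^{*}\eta_{\zeta}=\eta_{\lambda\zeta}$. We set $\Omega_{\zeta}:=\Omega+\varepsilon\pi^{*}\eta_{\zeta}$. The forms
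\[
\Phi^{*}\Omega_{\zeta}=\Omega+\varepsilon\Phi^{*}\pi^{*}\eta_{\zeta}\quad\mbox{and}\quad\Omega_{\lambda\zeta}
\]
are cohomologous. Since the circle is compact, we can fix $\varepsilon>0$ such that for all $\zeta$ the segment between them is symplectic and $\Omega_{\zeta}$ is K\"{a}hler. We set
\[
\omega_{j}:=\Omega_{\lambda^{j}}\qquad(j\geqq 0).
\]
Moser's theorem now gives the first assertion of Theorem \ref{three}.

\subsection{A divisor which survives every deformation}
\begin{lemma}\label{blowup}
Let $X'$ be deformation equivalent to $X$. Then its Albanese map $a:X'\rightarrow Y'$ is the blow-up of an abelian threefold along a smooth connected curve $Z'$, which lies in no translate of a proper subtorus. The exceptional divisor $E'$ has class $e$. $\square$
\end{lemma}
{\bf Proof}. The map $a$ has degree one, since $\wedge^{6}H^{1}(X',\mathbb{Z})\simeq H^{6}(X',\mathbb{Z})$. Its exceptional locus is the support of the Jacobian divisor, whose class is $-c_{1}=e$. Exceptional prime divisors are linearly independent modulo $a^{*}H^{2}(Y')$, and $b_{2}(X')=b_{2}(Y')+1$. So there is exactly one, say $E'$.

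Since $a_{*}(e^{2})=-3\beta^{2}\neq 0$, the image $Z'$ of $E'$ is a curve whose class is proportional to $\beta^{2}$. This class defines a nondegenerate form on $H^{1}(Y')$, so $Z'$ generates $Y'$. Hence $Y'$ is projective. So is $X'$, being K\"{a}hler and Moishezon.

The morphism $a$ has relative Picard number one, and $K_{X'}$ is negative on the general fiber of $E'\rightarrow Z'$. An extremal contraction of a smooth projective threefold which maps a divisor onto a curve is the blow-up of a smooth curve (\cite[Theorem 3.3]{mo}). In particular $K_{X'}=E'$. $\square$

\begin{lemma}\label{persist}
Along every chain of K\"{a}hler families starting at $X$, the class $\theta-e$ is the class of an effective divisor on every fiber. $\square$
\end{lemma}
{\bf Proof}. On $X$ it is the class of the strict transform of $D\times C$. The condition is closed by Bishop's theorem, because K\"{a}hler forms can be chosen locally to vary continuously, so that the volumes stay bounded. We show that it is open.

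Let $W$ be an effective divisor of class $\theta-e$ on $X'$. Then $S:=a_{*}W$ has class $\theta$ and $W=a^{*}S-E'$. In particular $Z'\subset S$. The class $\theta$ has rank $4$ and elementary divisors $(1,1)$. Hence $S$ is the preimage of the theta divisor $C'$ of a principally polarized abelian surface $Y'/D'$. If $C'$ were a union of two elliptic curves, $Z'$ would lie in a translate of a proper subtorus. So $C'$ and $S$ are smooth, and $W\simeq S$ is the strict transform of $S$.

Let ${\cal N}$ be the normal bundle of $W$. The numbers ${\cal N}^{2}=(\theta-e)^{3}$ and ${\cal N}\cdot\theta=(\theta-e)^{2}\theta$ can be computed on $X$, where ${\cal N}^{-1}$ has class $6d+2\theta$. We obtain
\[
({\cal N}^{-1})^{2}=48,\qquad{\cal N}^{-1}\cdot\theta=12 .
\]
Since $\theta$ is nef on $S$, the bundle ${\cal N}^{-1}$ is big. Every irreducible curve on $S$ is either a fiber over $C'$ or is moved by the translations of $D'$, and so it is nef. Hence ${\cal N}^{-1}$ is nef and big, and $H^{1}(W,{\cal N})=0$ by the Kawamata--Viehweg vanishing theorem. A compact submanifold with this property extends to all nearby fibers (\cite{k}). $\square$

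\subsection{Completion of the proof of Theorem \ref{three}}
Let ${\cal E}$ be the set of classes $\theta'$ of effective divisors on $Y$ with $\theta'\beta^{2}=\theta\beta^{2}$. It is finite, since $\beta$ is ample.

Suppose that $(X,[\omega_{i}])$ and $(X,[\omega_{j}])$ are polarized deformation equivalent. Parallel transport gives an automorphism $g$ of $H^{*}(X,\mathbb{Z})$ with $g[\omega_{i}]=[\omega_{j}]$. It preserves the orientation, the class $e=-c_{1}$, and the subring $H^{*}(Y)$ generated by $H^{1}$. By Lemma \ref{persist}, $g\theta$ is effective on $Y$. Since $y\cdot e^{2}=-3y\beta^{2}$ for $y\in H^{2}(Y)$, we have $g\theta\in{\cal E}$. Therefore
\begin{equation}\label{finite}
[\omega_{i}]\cdot\theta^{2}\in\{\,[\omega_{j}]\cdot\theta'^{2}\mid\theta'\in{\cal E}\,\}.
\end{equation}
On the other hand, $\theta^{2}$ is twice the class of $D$ and $u|_{D}=w|_{D}\neq 0$. So
\[
[\omega_{i}]\cdot\theta^{2}=2+2\varepsilon\,{\rm Re}(\lambda^{i})\int_{D}\sqrt{-1}\,u\wedge\bar{u}.
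\]
These numbers are pairwise distinct for $i\geqq 0$, because $\lambda$ is not a root of unity. By (\ref{finite}), each polarized deformation type contains only finitely many of the pairs $(X,[\omega_{i}])$. This proves the second assertion of Theorem \ref{three}. $\square$

\end{document}
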